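# Analysis of Energy Efficiency in Band-Limited Gaussian Channels under Peak Power Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gaussian channel whose input is strictly band-limited and obeys a peak power limit at every instant is studied at low signal-to-noise ratio (SNR). Shannon found the leading term of its capacity in 1948. The next term is determined here under two assumptions: real low-pass inputs, and band-pass inputs with limited envelope. In the low-pass case, the capacity in nats/s/Hz is shown to be $\mathrm{SNR}-\kappa\,\mathrm{SNR}^{3/2}+o(\mathrm{SNR}^{3/2})$. The constant $\kappa$ is characterized by an extremal problem for entire functions and satisfies $1\le\kappa<1.05$. In particular, the wideband slope is zero. In the band-pass case, the capacity is found to be $\mathrm{SNR}-\mathrm{SNR}^2/2+o(\mathrm{SNR}^2)$, so the peak limit does not reduce the wideband slope.

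## I. Introduction

A transmitter must keep its signal inside an assigned band and below the saturation level of its amplifier. The two requirements interact, because a band-limited waveform can overshoot between its samples. The interaction matters most at low SNR, where the rate is nearly proportional to the energy delivered.

Shannon posed the capacity problem under both constraints in [1, Sec. 26]. He gave bounds that differ by a constant at high SNR. For a low-pass band, he also showed that the ratio of the capacity to $W\log(1+\mathrm{SNR})$ tends to one as the SNR vanishes. The capacity is still unknown. More recently, Wang, Zhou and Zhang [2] derived bounds under a peak-to-average power constraint, and Peleg and Shamai [3] obtained volume-based lower bounds that are tight at high SNR. A different model, in which the peak limit applies before the channel filter, is studied in [4]–[6].

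As Verdú emphasized [7], the leading term gives only the minimum bit energy. The bandwidth needed to approach that minimum is governed by the next term. To our knowledge, not even the order of this term has been found for Shannon's problem. Constraining only the Nyquist samples leads to the channel of Smith [8], whose capacity agrees with the average-power formula to second order and thus reveals no loss.

In this paper, we find the next term. We prove that the capacity in nats/s/Hz is

$$
\mathrm{SNR}-\kappa\,\mathrm{SNR}^{3/2}+o(\mathrm{SNR}^{3/2})
\qquad\text{and}\qquad
\mathrm{SNR}-\tfrac12\mathrm{SNR}^2+o(\mathrm{SNR}^2)
$$

for low-pass and band-pass inputs, respectively. A real signal must pass through zero to change sign, and each passage forfeits a definite amount of energy. A complex signal can change its phase at almost full amplitude.

Section II sets up the model, and Section III gives two general bounds on the capacity. Sections IV and V treat the low-pass and band-pass channels. Section VI contains our conclusions.

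## II. System Model

In the low-pass channel, the input is real with spectrum in $[-W,W]$, and the white Gaussian noise has two-sided density $N_0/2$. In the band-pass channel, the input is a complex envelope with spectrum in $[-W/2,W/2]$, and the noise is circularly symmetric with density $N_0$. In both cases, the input magnitude never exceeds $\sqrt P$, and $\mathrm{SNR}=P/(N_0W)$.

We measure time in Nyquist intervals and identify $\mathbb C$ with $\mathbb R^2$. Set $q=1$ for the low-pass channel and $q=2$ for the band-pass channel. Let $\mathcal B_q$ be the set of functions $x:\mathbb R\to\mathbb R^q$ that extend to entire functions of exponential type at most $\pi$ and satisfy $|x(t)|\le1$ for all real $t$. The channel becomes

$$
dY(t)=\sqrt\gamma\,x(t)\,dt+dB(t),\qquad \gamma=q\,\mathrm{SNR},
$$

where $B$ is standard Brownian motion in $\mathbb R^q$.

A code of duration $T$ has its codewords in $\mathcal B_q$, and its decoder observes $Y$ on $[0,T]$. Let $R_q(\gamma)$ be the supremum of the rates, in nats per unit time, that are achievable with vanishing average error probability as $T\to\infty$. The spectral efficiency is

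$$
\mathsf C_q(\mathrm{SNR})=\frac2q\,R_q(q\,\mathrm{SNR})\quad\text{nats/s/Hz}. \tag{1}
$$

We write $\hat g(\omega)=\int g(t)e^{-i\omega t}dt$ and use the following standard facts [9]. A bounded function has type at most $\pi$ exactly when its spectrum lies in $[-\pi,\pi]$. Every $x\in\mathcal B_q$ satisfies $|x'(t)|\le\pi$ and $|x(z)|\le e^{\pi|\operatorname{Im}z|}$. Hence $\mathcal B_q$ is compact under locally uniform convergence.

If $g$ is integrable and of type at most $\sigma$, then $g'$ is integrable and $\hat g(\omega)=0$ for $|\omega|\ge\sigma$. Poisson summation then gives, for every $t$,

$$
\sum_{k\in\mathbb Z}g(t+k)=\int g\quad(\sigma=2\pi),\qquad
\sum_{k\in\mathbb Z}(-1)^kg(t+k)=0\quad(\sigma=\pi). \tag{2}
$$

## III. Preliminaries

### A. Bit Energy and Wideband Slope

We charge the transmitter for its full power budget $P$, so that $E_b/N_0=\mathrm{SNR}\log_e2/\mathsf C_q$. The relative excess over the limit $\log_e2=-1.59$ dB is $\Delta=\mathrm{SNR}/\mathsf C_q-1$. When $\Delta\to0$, the wideband slope of [7] equals

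$$
\mathcal S_0=\lim_{\mathrm{SNR}\to0}\mathsf C_q/\Delta . \tag{3}
$$

Under an average power constraint alone, $\mathcal S_0=2$.

### B. An Upper Bound on the Capacity

The first bound uses the duality method (see, e.g., [10]) with a colored Gaussian output law.

**Lemma 1:** Let $m\in L^1\cap L^2$ be real and even, with $0\le\hat m\le\mu<1$. Define

$$
\Phi_T(x)=\int_0^T|x(t)|^2dt-\int_0^T\!\!\int_0^T m(s-t)\,x(s)\cdot x(t)\,ds\,dt .
$$

Then

$$
R_q(\gamma)\le\frac\gamma2\limsup_{T\to\infty}\sup_{x\in\mathcal B_q}\frac{\Phi_T(x)}T+\frac{q\|m\|_2^2}{4(1-\mu)} .
$$

*Proof:* The operator with kernel $m(s-t)$ on $L^2([0,T];\mathbb R^q)$ has an orthonormal eigenbasis. Its eigenvalues satisfy $0\le\mu_k\le\mu$ and $\sum_k\mu_k^2\le qT\|m\|_2^2$. Given $x$, the output coordinates in this basis are independent $\mathcal N(\sqrt\gamma x_k,1)$ variables. The divergence of the $k$th one from $\mathcal N(0,(1-\mu_k)^{-1})$ is

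$$
\frac\gamma2(1-\mu_k)x_k^2+\frac{-\mu_k-\log(1-\mu_k)}2\le\frac\gamma2(1-\mu_k)x_k^2+\frac{\mu_k^2}{4(1-\mu)} .
$$

The mutual information of any code is at most the supremum over $x$ of the sum of these divergences. Since $\sum_k(1-\mu_k)x_k^2=\Phi_T(x)$, Fano's inequality gives the result. $\square$

### C. A Lower Bound on the Capacity

For a fixed input, the second-order term of the mutual information depends only on the covariance [11]. Our inputs change with the SNR, so we need a uniform version of this fact.

**Lemma 2:** Let $\{\xi_j\}_{j\in\mathbb Z}$ be i.i.d. Let $U$ be a zero-mean $\mathbb R^q$-valued process with $|U(t)|\le1$, whose $j$th frame $U_j=(U(j\tau+t))_{0\le t<\tau}$ is a fixed function of $(\xi_j,\xi_{j+1})$. Suppose that a process $X$, determined by $\{\xi_j\}$, always satisfies $X\in\mathcal B_q$ and $\sup_t|X(t)-U(t)|\le\varepsilon$. Put

$$
p=\frac1\tau\int_0^\tau\mathbb E|U(t)|^2dt,\qquad
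h=\frac1\tau\int_0^\tau\!\!\int_{\mathbb R}\big\|\mathbb E\{U(s)U(t)^{\mathsf T}\}\big\|_F^2\,dt\,ds .
$$

There is an absolute constant $A$ such that, whenever $\gamma\tau\le1$,

$$
R_q(\gamma)\ge\frac{\gamma p}2-\frac{\gamma^2}4\big(\sqrt h+A\tau\sqrt\gamma\big)^2-2\gamma\varepsilon . \tag{4}
$$

*Proof:* We first send $U$ itself over $[0,T]$, where $T=n\tau$. Fix $2\le j\le n-3$, and let $\mathcal F$ be generated by all $\xi_k$ with $k\notin\{j-1,j,j+1,j+2\}$. Given $\mathcal F$, only the output in frames $j-2,\dots,j+2$ is relevant to $U_j$.

Conditioning on $\mathcal F$ does not change the joint law of $(U_{j-1},U_j,U_{j+1})$, and it leaves $U_j$ independent of $U_{j\pm2}$. Thus $V=\sqrt\gamma\,(U_{j-2},\dots,U_{j+2})$ satisfies

$$
\mathbb E\{U_j\mid\mathcal F\}=0,\qquad
\|\mathbb E\{U_j\otimes V\mid\mathcal F\}\|_{HS}^2=\gamma\tau h,\qquad
\|V\|^2\le5\gamma\tau ,
$$

where $HS$ denotes the Hilbert–Schmidt norm. Also, $\|U_j\|^2\le\tau$. Jensen's inequality and the estimate in Appendix A give

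$$
\mathbb E\|\mathbb E\{U_j\mid Y\}\|^2\le\mathbb E\|\mathbb E\{U_j\mid Y,\mathcal F\}\|^2\le\gamma\tau\big(\sqrt h+A\tau\sqrt\gamma\big)^2 .
$$

The same bound holds with $\gamma$ replaced by any smaller value. We integrate the identity $\frac{d}{d\gamma}I(U;Y)=\frac12\mathbb E\|U-\mathbb E\{U\mid Y\}\|^2$, which holds for inputs of finite energy [12], and obtain

$$
I(U;Y)\ge(n-4)\tau\Big[\frac{\gamma p}2-\frac{\gamma^2}4\big(\sqrt h+A\tau\sqrt\gamma\big)^2\Big]. \tag{5}
$$

Next, write the output as $y=\sqrt\gamma U+N$, with $N$ white noise. The information density is

$$
\imath(u,y)=\sqrt\gamma\langle u,y\rangle-\tfrac\gamma2\|u\|^2-\log Z(y),\qquad
Z(y)=\mathbb E_U\,e^{\sqrt\gamma\langle U,y\rangle-\gamma\|U\|^2/2}.
$$

Because $|U|\le1$,

$$
|\log Z(y+w)-\log Z(y)|\le\sqrt\gamma\int_0^T|w(t)|\,dt. \tag{6}
$$

We have $\imath(U,y)=\frac\gamma2\|U\|^2+\sqrt\gamma\langle U,N\rangle-\log Z(y)$. The first two terms have variance $O(n)$. By (6), the last term is $\sqrt{\gamma T}$-Lipschitz in $N$, and it changes by at most $4\gamma\tau$ when one $\xi_j$ is changed. Its variance is therefore $O(n)$ by the Gaussian Poincaré and Efron–Stein inequalities [13, Ch. 3]. Hence $(\imath(U,y)-I(U;Y))/T\to0$ in probability.

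Finally, let $R<R'$ be smaller than the right side of (4). For each of $\lceil e^{RT}\rceil$ messages, draw an independent copy of $(U,X)$ and use $X$ as the codeword. The decoder looks for the unique message whose $U$ satisfies $\imath(U,y)>R'T$.

By (6), sending $X$ instead of $U$ changes $\imath(U,y)$ by at most $2\gamma\varepsilon T$. By (5), the true message therefore passes the test with probability tending to one. Any other message passes with probability at most $e^{-R'T}$, since $\mathbb E_Ue^{\imath(U,y)}=1$. Thus $R$ is achievable. $\square$

## IV. Energy Efficiency in the Low-Pass Channel

### A. Energy Lost in a Sign Change

For $f\in\mathcal B_1$, define the energy deficit

$$
J(f)=\int_{\mathbb R}\big(1-f(t)^2\big)\,dt .
$$

Suppose that $J(f)<\infty$. Since $f$ is Lipschitz, it tends to $+1$ or $-1$ at each end of the line. Moreover, (2) gives

$$
J(f)=\sum_k\big(1-f(t+k)^2\big)\quad\text{for every }t. \tag{7}
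$$

In particular, $J(f)\ge1$ if $f$ has a real zero.

We call $f\in\mathcal B_1$ a *transition* if $J(f)<\infty$, $f(-\infty)=-1$ and $f(+\infty)=1$. For a transition, $f-\operatorname{sgn}$ is integrable, because $1-|f|\le1-f^2$. Let

$$
c^*=\inf\{J(f): f\text{ is a transition}\}.
$$

**Theorem 1:** The least deficit of a transition satisfies $3/2\le c^*<1.65$.

*Proof:* We use an alternating-sum argument of the kind familiar from band-limited approximation of the signum function [14]. Let $f$ be a transition and fix $t$. Write $f(t+k)=\sigma_k(1-d_k)$ with $\sigma_k=\pm1$ and $0\le d_k\le1$. By (7),

$$
J(f)=\sum_kd_k(2-d_k). \tag{8}
$$

The function $f(u)-f(u-1)$ is integrable and of type at most $\pi$. Applying the second identity in (2) to it yields

$$
\sum_k(-1)^k\sigma_kd_k=\frac12\sum_k(-1)^k(\sigma_k-\sigma_{k-1}). \tag{9}
$$

The sequence $\sigma_k$ changes sign an odd number of times, so the right side is an odd integer. Consequently, $\sum_kd_k\ge1$.

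Now choose $t$ with $f(t)=1/2$, so that $d_0=1/2$. If some $d_k$ exceeds $1/2$, then two terms of (8) are at least $3/4$. Otherwise, (8) gives $J(f)\ge\frac32\sum_kd_k$. In both cases, $J(f)\ge3/2$.

For the upper bound, Appendix B constructs a transition $f_0$ with $J(f_0)<1.65$. It also satisfies $f_0(t)-\operatorname{sgn}t=O(t^{-2})$, which we use below. $\square$

The next lemma shows that every admissible signal pays nearly $c^*$ for each lasting change of sign.

**Lemma 3:** For each $0<c<c^*$ there is a constant $K$ with the following property. For all $x\in\mathcal B_1$ and $s<t$,

$$
1-x(s)x(t)\le\frac2c\int_s^tF+\Psi(s)+\Psi(t), \tag{10}
$$

where $F=1-x^2$ and $\Psi(s)=F(s)+6\int_{s-K-1}^{s+K+1}F$.

*Proof:* If $x(s)x(t)\ge0$, the left side is at most $F(s)+F(t)$. If $x$ has a zero within distance $K$ of $s$, then $|x'|\le\pi$ gives

$$
\Psi(s)\ge6\int_{-1/\pi}^{1/\pi}(1-\pi^2u^2)\,du=\frac8\pi>2,
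$$

and likewise for $t$. It remains to find $K$ such that $\int_s^tF\ge c$ whenever $x(s)x(t)<0$ and $x$ has no zero within distance $K$ of $s$ or $t$.

Suppose that each $K=n$ admits a counterexample $(x_n,s_n,t_n)$. We may assume that $x_n(s_n)<0<x_n(t_n)$. Let $a_n\le b_n$ be the first and last zeros of $x_n$ in $[s_n,t_n]$. Then $a_n-s_n>n$ and $t_n-b_n>n$. Along a subsequence,

$$
x_n(a_n+\cdot)\to f,\qquad x_n(b_n+\cdot)\to g,\qquad b_n-a_n\to\ell\in[0,\infty],
$$

with $f,g\in\mathcal B_1$ and $f(0)=g(0)=0$. Fatou's lemma gives $J(f)\le c$.

If $\ell<\infty$, then $f\le0$ on $(-\infty,0)$ and $f\ge0$ on $(\ell,\infty)$. Thus $f$ is a transition, which contradicts $c<c^*$. If $\ell=\infty$, fixed windows around $a_n$ and $b_n$ are eventually disjoint. Then $c\ge J(f)+J(g)\ge2$, which contradicts Theorem 1. $\square$

### B. Capacity at Low SNR

**Theorem 2:** For the low-pass channel, as $\mathrm{SNR}\to0$,

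$$
\mathsf C_1(\mathrm{SNR})=\mathrm{SNR}-\kappa\,\mathrm{SNR}^{3/2}+o(\mathrm{SNR}^{3/2}),\qquad\kappa=\sqrt{2c^*/3}.
$$

In particular, $1\le\kappa<1.05$ and $\mathcal S_0=0$.

*Proof:* We begin with the converse. Fix $0<c<c^*$ and take $K$ from Lemma 3. For $0<L<1/\gamma$, apply Lemma 1 with

$$
m(u)=\gamma\,(1-|u|/L)_+ .
$$

This kernel satisfies

$$
0\le\hat m\le\gamma L,\qquad\int m=\gamma L,\qquad\int|u|\,m(u)\,du=\frac{\gamma L^2}3,\qquad\|m\|_2^2=\frac{2\gamma^2L}3 .
$$

For $x\in\mathcal B_1$, put $D_T=\int_0^TF$. Multiplying (10) by $m(s-t)$ and integrating over $[0,T]^2$ gives

$$
\iint m(s-t)\big(1-x(s)x(t)\big)\,ds\,dt\le\gamma\Big(\frac{2L^2}{3c}+K_1L\Big)D_T+O(1).
$$

Here $K_1=2+24(K+1)$, and the $O(1)$ term is bounded uniformly in $x$ and $T$. Since $\iint m(s-t)\,ds\,dt=\gamma LT+O(1)$, we obtain

$$
\Phi_T(x)\le(1-\gamma L)T+\Big[\gamma\Big(\frac{2L^2}{3c}+K_1L\Big)-1\Big]D_T+O(1).
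$$

Choose $L>0$ so that the square bracket vanishes. Then $L\sim\sqrt{3c/(2\gamma)}$ and $\gamma L\to0$ as $\gamma\to0$. Lemma 1 gives

$$
R_1(\gamma)\le\frac\gamma2-\frac{\gamma^2L}2+\frac{\gamma^2L}{6(1-\gamma L)}=\frac\gamma2-\big(\sqrt{c/6}+o(1)\big)\gamma^{3/2}. \tag{11}
$$

For achievability, fix $c>c^*$. We first find a transition $f$ with $J(f)<c$ for which $e=f-\operatorname{sgn}$ is $O(t^{-2})$. Take any transition $f_1$ with $J(f_1)<c$, and set

$$
\tilde f=wf_1+(1-w)f_0,\qquad w(t)=\Big(\frac{\sin(\eta t/2)}{\eta t/2}\Big)^2 .
$$

Then $|\tilde f|\le1$, the type of $\tilde f$ is at most $\pi+\eta$, and $\tilde f-\operatorname{sgn}=O(t^{-2})$. Also, $1-\tilde f^2\le2|f_1-\operatorname{sgn}|+2|f_0-\operatorname{sgn}|$. Dominated convergence shows that $\int(1-\tilde f^2)\to J(f_1)$ as $\eta\to0$. Hence $f(t)=\tilde f(\pi t/(\pi+\eta))$ has the required properties for small $\eta$.

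Like Shannon [1], we send long antipodal symbols. We shape their edges with $f$, and we randomize the symbol clock. Fix an integer $M\ge4$, and let

$$
L=\sqrt{3c/(2\gamma)},\qquad\tau=(M+1)L .
$$

Frame $j$ contains the $M$ clock ticks $j\tau+L/2+u_j+kL$, $0\le k<M$, where the $u_j$ are independent and uniform on $[0,L)$. Consecutive ticks are between $L$ and $3L$ apart, and every tick is at least $L/2$ from the frame boundaries.

Let $b(t)$ take independent equiprobable values $\pm1$ on the intervals between ticks. List the ticks as $t_i$, and let $2\beta_i\in\{0,\pm2\}$ be the jump of $b$ at $t_i$. Taking $b$ and $\operatorname{sgn}$ right-continuous, define

$$
U(t)=b(t)+\sum_i\beta_i\,e(t-t_i)\,1\{|t-t_i|<L/2\},\qquad
X^\circ(t)=b(t)+\sum_i\beta_i\,e(t-t_i).
$$

Within $L/2$ of a jump, $U(t)=\beta_if(t-t_i)$. Elsewhere, $U=b$. Thus $|U|\le1$, and $U$ has zero mean by symmetry. Let $\xi_j$ consist of $u_j$ and the $M$ symbols that end at the ticks of frame $j$. Then $U_j$ is a fixed function of $(\xi_j,\xi_{j+1})$.

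The decay of $e$ gives $|X^\circ-U|\le\varepsilon_0$ for a deterministic $\varepsilon_0=O(L^{-2})$. If only finitely many consecutive jumps are retained, $X^\circ$ becomes a constant plus a finite sum $\sum\beta_if(t-t_i)$. These functions have type at most $\pi$, are bounded by $1+\varepsilon_0$, and converge pointwise to $X^\circ$. By compactness, $X=X^\circ/(1+\varepsilon_0)$ belongs to $\mathcal B_1$. Lemma 2 therefore applies with $\varepsilon=2\varepsilon_0=O(\gamma)$.

A frame contains $M/2$ jumps on average, so

$$
p\ge1-\frac c{2L}=1-\frac{\gamma L}3 .
$$

To bound $h$, note that $r_b(s,t)=\mathbb E\{b(s)b(t)\}$ is the probability that no tick separates $s$ and $t$. If $s$ is at least $2L$ from the frame boundaries, then $r_b(s,t)=(1-|s-t|/L)_+$, and so $\int r_b^2\,dt=2L/3$. The remaining values of $s$ fill a fraction less than $4/M$ of the frame, and for them $\int r_b^2\,dt\le6L$.

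The ticks have intensity at most $1/L$, so $\mathbb E|U(t)-b(t)|\le\|e\|_1/L$. The covariance of $U$ thus differs from $r_b$ by at most $2\|e\|_1/L$. Both vanish unless $s$ and $t$ lie in equal or adjacent frames. For fixed $M$, it follows that

$$
h\le\Big(\frac23+\frac{24}M\Big)L+O(1).
$$

As $\gamma\to0$, we have $\gamma\tau\to0$ and $\tau\sqrt\gamma=O(1)=o(\sqrt L)$. Substituting into (4) gives

$$
R_1(\gamma)\ge\frac\gamma2-\gamma^2L\Big(\frac13+\frac6M+o(1)\Big)
=\frac\gamma2-\sqrt{\frac c6}\,\Big(1+\frac{18}M+o(1)\Big)\gamma^{3/2}. \tag{12}
$$

Let $c\uparrow c^*$ in (11), and let $M\to\infty$ and $c\downarrow c^*$ in (12). The expansion then follows from (1). Theorem 1 gives the bounds on $\kappa$, and (3) gives the slope. $\square$

*Remark:* With a fixed clock, the same calculation would give $h\approx L$ instead of $2L/3$. The constant in the lower bound would then be larger than $\kappa$ by the factor $\sqrt{3/2}$. Randomizing the clock closes this gap.

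## V. Energy Efficiency in the Band-Pass Channel

We now consider complex inputs, for which the phase can change without a dip in amplitude.

**Theorem 3:** For the band-pass channel, as $\mathrm{SNR}\to0$,

$$
\mathsf C_2(\mathrm{SNR})=\mathrm{SNR}-\tfrac12\mathrm{SNR}^2+o(\mathrm{SNR}^2).
$$

In particular, $\mathcal S_0=2$.

*Proof:* For the converse, fix $\eta>0$. Choose a real even Schwartz function $k$ such that $0\le\hat k\le1$, $\hat k=1$ on a neighborhood of $[-\pi,\pi]$, and $\|k\|_2^2\le1+\eta$. Then $k*x=x$ for $x\in\mathcal B_2$. With $m=\gamma k/2$ and $\gamma<2$, we get $\Phi_T(x)\le(1-\gamma/2)T+O(1)$ uniformly in $x$. Lemma 1 gives

$$
R_2(\gamma)\le\frac\gamma2-\frac{1-\eta}8\gamma^2+O(\gamma^3). \tag{13}
$$

For achievability, we use random tones joined by slow glides. Fix $0<\Omega<\pi$, and set $g=\gamma^{-1/7}$ and $\tau=g^3+g$. Let $\xi_j=(\omega_j,\phi_j)$ be i.i.d. and uniform on $[-\Omega,\Omega]\times[0,2\pi)$. Fix a smooth nondecreasing function $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

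Let $U=e^{i\theta}$, where $\theta(j\tau)=\phi_j$ modulo $2\pi$ and, for $0\le u\le\tau$,

$$
\theta'(j\tau+u)=\omega_j+(\omega_{j+1}-\omega_j)\chi(v)+\frac{\alpha_j}g\chi'(v),\qquad v=\frac{u-g^3}g .
$$

The number $\alpha_j\in[0,2\pi)$ is chosen so that the frame ends at phase $\phi_{j+1}$ modulo $2\pi$. Each frame thus consists of a tone of length $g^3$ and a glide of length $g$. The continuous phase $\theta$ is smooth, and uniformly over realizations,

$$
|\theta'|\le\Omega+O(1/g),\qquad\theta^{(n)}=O(g^{1-n})\quad(n\ge2). \tag{14}
$$

Clearly $p=1$. Adding a constant to all $\phi_j$ preserves their law and rotates $U$. Hence $\mathbb E\{U(t)\}=0$ and $\mathbb E\{U(s)U(t)\}=0$. The integrand in the definition of $h$ is therefore $|r(s,t)|^2/2$, where $r(s,t)=\mathbb E\{U(s)\overline{U(t)}\}$.

Let $a$ be a unit-norm function supported on one tone. The Cauchy–Schwarz inequality and Parseval's identity give

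$$
\Big|\int r(s,t)a(t)\,dt\Big|^2\le\mathbb E\Big|\int\overline{U(t)}\,a(t)\,dt\Big|^2=\frac1{2\Omega}\int_{-\Omega}^\Omega|\hat a|^2\le\frac\pi\Omega .
$$

So for every $s$, the integral of $|r(s,t)|^2$ over $t$ in one tone is at most $\pi/\Omega$.

A tone is correlated only with itself and its two neighboring glides. A glide is correlated only with two tones and three glides. Using $|r|\le1$ for pairs of glides, we find

$$
2\tau h\le(g^3+4g)\frac\pi\Omega+3g^2,\qquad\text{and hence}\qquad h\le\frac\pi{2\Omega}+O(1/g).
$$

It remains to make the signal band-limited. Choose $\Omega<\Omega'<\pi$ and a Schwartz function $k_1$ whose transform equals $1$ on $[-\Omega',\Omega']$ and vanishes outside $[-\pi,\pi]$. Fix $t$, and put

$$
\omega=\theta'(t),\qquad\psi(u)=\theta(t-u)-\theta(t)+\omega u .
$$

Then

$$
(k_1*U)(t)=U(t)\int k_1(u)e^{-i\omega u}e^{i\psi(u)}\,du .
$$

For large $g$ we have $|\omega|<\Omega'$. Thus $k_1(u)e^{-i\omega u}$ has integral one, and all its higher moments vanish.

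By (14), $\psi'(u)=O(|u|/g)$ and $\psi^{(n)}=O(g^{-n/2})$ for $n\ge2$. The chain rule then bounds the sixteenth derivative of $e^{i\psi(u)}$ by $O((1+|u|)^{16}g^{-8})$. Taylor's theorem at $u=0$ gives $|k_1*U-U|\le\varepsilon_0$ for a deterministic $\varepsilon_0=O(g^{-8})$.

Therefore $X=(k_1*U)/(1+\varepsilon_0)$ lies in $\mathcal B_2$, and Lemma 2 applies with $\varepsilon=2\varepsilon_0=o(\gamma)$. Since $\tau\sqrt\gamma=O(\gamma^{1/14})$, we obtain

$$
R_2(\gamma)\ge\frac\gamma2-\frac\pi{8\Omega}\gamma^2-o(\gamma^2). \tag{15}
$$

Letting $\eta\to0$ in (13) and $\Omega\to\pi$ in (15), and setting $\gamma=2\,\mathrm{SNR}$, completes the proof. $\square$

*Remark:* At a small excess bit energy $\Delta$, Theorems 2 and 3 give $\mathsf C_1\sim\Delta^2/\kappa^2$ and $\mathsf C_2\sim2\Delta$. For the same data rate and peak power, the low-pass system thus needs asymptotically $2\kappa^2/\Delta$ times as much bandwidth as the band-pass system.

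## VI. Conclusion

We have determined the second term in the low-SNR capacity of the peak-limited, strictly band-limited Gaussian channel. For low-pass inputs, this term has order $\mathrm{SNR}^{3/2}$ and the wideband slope vanishes. Its coefficient is fixed by the least energy deficit of a sign change. We have located the coefficient to within five percent, but we have no closed form for it. For band-pass inputs, the peak limit costs nothing to second order. The capacity at a fixed SNR and the exact high-SNR power penalty are not determined by these results.

## Appendix A

Let $(S,V)$ be a random pair in real separable Hilbert spaces, with $\mathbb ES=0$, $\|S\|\le a$ and $\|V\|\le b\le3$. Let $Y$ be $V$ observed in independent standard white noise. We show that

$$
\big(\mathbb E\|\mathbb E\{S\mid Y\}\|^2\big)^{1/2}\le\|\mathbb E\{S\otimes V\}\|_{HS}+O(ab^2), \tag{16}
$$

with an absolute implied constant.

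Let $\|\cdot\|_r$ denote the $L^r$ norm when $y$ is pure noise. Define

$$
\ell_v(y)=e^{\langle v,y\rangle-\|v\|^2/2},\qquad Z(y)=\mathbb E\{\ell_V(y)\},\qquad H(y)=\mathbb E\{S\,\ell_V(y)\}.
$$

The output has density $Z$ with respect to pure noise, and the conditional mean is $H/Z$. By Hölder's inequality, the left side of (16) is

$$
\|HZ^{-1/2}\|_2\le\|H\|_2+\|H\|_4\,\|(Z^{-1/2}-1)_+\|_4 .
$$

Let $(S',V')$ be an independent copy of $(S,V)$. Expanding the exponential and using $\mathbb ES=0$, we get

$$
\|H\|_2^2=\mathbb E\big\{\langle S,S'\rangle e^{\langle V,V'\rangle}\big\}=\|\mathbb E\{S\otimes V\}\|_{HS}^2+O(a^2b^4).
$$

Since $\ell_v$ is log-normal, both $\|\ell_v-1\|_4$ and $\|\ell_v^{-1/2}-1\|_4$ are $O(b)$ for $\|v\|\le b$. Writing $H=\mathbb E\{S(\ell_V-1)\}$ gives $\|H\|_4=O(ab)$. By convexity, $(Z^{-1/2}-1)_+\le\mathbb E(\ell_V^{-1/2}-1)_+$, whose $L^4$ norm is $O(b)$. These estimates prove (16).

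## Appendix B

We construct $f_0$ by interpolating the signum function at the zeros of a Laguerre–Pólya function, a method used for related extremal problems in [14], [15]. Let

$$
G(z)=\prod_{j\ge1}\Big(1-\frac{z^2}{(2j-\frac12)^2}\Big)=\frac{\Gamma(3/4)^2}{\Gamma(\frac34+\frac z2)\,\Gamma(\frac34-\frac z2)} .
$$

By Cauchy's beta integral, $G$ is the characteristic function of the probability density proportional to $(\cos u)^{-1/2}$ on $(-\pi/2,\pi/2)$. Hence $|G(z)|\le e^{\pi|\operatorname{Im}z|/2}$. The product shows that $G(iy)\ge1+4y^2/9$. The reflection formula and Stirling's formula give $G(t)^2=O(1/t)$ as $t\to\infty$.

Define the odd function

$$
f_0(z)=\frac2\pi\int_0^\infty\frac z{z^2+y^2}\Big(1-\frac{G(z)^2}{G(iy)^2}\Big)dy .
$$

The factor in parentheses vanishes at $z=\pm iy$ and is bounded by $2e^{\pi|\operatorname{Im}z|}$. Split $z/(z^2+y^2)$ into partial fractions, and apply the maximum principle on the unit discs around $\pm iy$. This shows that the integrand is entire in $z$ and is $O(e^{\pi|\operatorname{Im}z|})$ uniformly in $y$. For $y\ge2|z|+1$, it is $O(|z|y^{-2}e^{\pi|\operatorname{Im}z|})$. Thus $f_0$ is entire with $f_0(z)=O((1+|z|)e^{\pi|\operatorname{Im}z|})$, so its type is at most $\pi$.

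For $t>0$, we have $f_0(t)=1-D(t)$, where

$$
D(t)=G(t)^2\cdot\frac2\pi\int_0^\infty\frac t{t^2+y^2}\,\frac{dy}{G(iy)^2} .
$$

The bounds on $G$ give $0\le D\le1$ and $D(t)=O(t^{-2})$. Hence $f_0$ is a transition.

We now apply (8) and (9) with $t=-1/2$, so that $d_k=D(|k-\frac12|)$. The right side of (9) equals $-1$. Since $D$ vanishes at $3/2,7/2,\dots$, every nonzero term on the left side is negative. Therefore $\sum_kd_k=1$, and

$$
J(f_0)=2-\sum_kd_k^2\le2-2D(1/2)^2 .
$$

It remains to bound $D(1/2)$ from below. Comparing the terms $j\ge3$ with an integral by convexity gives

$$
\sum_{j\ge1}\big(2j-\tfrac12\big)^{-2}\le\frac49+\frac4{49}+\frac19<0.64 .
$$

Hence $G(iy)^2\le e^{1.28y^2}$. Also, $G(1/2)^2=\Gamma(3/4)^4/\pi>0.7177$. With $Q$ the standard Gaussian tail function,

$$
D(1/2)>0.7177\cdot\frac2\pi\int_0^\infty\frac{e^{-0.32v^2}}{1+v^2}\,dv=0.7177\cdot2e^{0.32}Q(0.8)>0.4187 .
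$$

It follows that $J(f_0)<2-2(0.4187)^2<1.65$.
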